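\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\S{{\mathbb{S}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Brandolese's Liouville theorem by concavity]
{A concavity proof of the Liouville theorem for the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brandolese showed that a nontrivial global strong solution of the Degasperis--Procesi equation on $\R/\Z$ never vanishes. We deduce this from one identity along the flow, which says that a certain positive quantity is concave in a suitable time variable. The proof needs no blowup criterion, no Riccati inequality and no well-posedness theory, and it applies to all $C^1$ solutions.
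\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

This note concerns the Degasperis--Procesi equation
\begin{equation}
\label{DP0}
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad t>0,\quad x\in\S=\R/\Z,
\end{equation}
an integrable model for shallow water waves \cite{DP99,CL09}. Functions on $\S$ are identified with $1$-periodic functions on $\R$. As usual, we invert $1-\partial_x^2$ and understand \eqref{DP0} in the nonlocal form
\begin{equation}
\label{DP}
u_t+uu_x=-P_x,\qquad P=p*\bigl(\tfrac32u^2\bigr).
\end{equation}
The convolution is over $\S$, and the Green function $p$ of $1-\partial_x^2$ is
\begin{equation}
\label{kernel}
p(x)=\frac{\cosh(x-1/2)}{2\sinh(1/2)},\qquad 0\le x\le1.
\end{equation}

Each datum $u_0\in H^s(\S)$, $s>3/2$, generates a unique maximal strong solution
\begin{equation}
\label{class}
u\in C([0,T^*),H^s(\S))\cap C^1([0,T^*),H^{s-1}(\S)),
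\end{equation}
see \cite{Yin03}. It is called global if $T^*=\infty$. By the Sobolev embedding, a function in the class \eqref{class} is $C^1$ in $(t,x)$, and this is all the regularity we shall use.

Our aim is a short proof of the following theorem, which Brandolese \cite{Bra16} obtained for the class \eqref{class}.

\begin{theorem}
\label{th:liou}
Let $u\in C^1([0,\infty)\times\S)$ solve \eqref{DP}; in particular, $u$ may be any global solution in the class \eqref{class} with $s>3/2$. If $u(t_0,x_0)=0$ for some $t_0\ge0$ and $x_0\in\S$, then $u\equiv0$ on $[0,\infty)\times\S$.
\end{theorem}

As in \cite{Bra16}, a change of variables covers the equation with linear dispersion.

\begin{theorem}
\label{th:k}
Let $\kappa\in\R$, and let $v\in C^1([0,\infty)\times\S)$ solve
\begin{equation}
\label{DPk}
v_t+vv_x+\partial_xp*\bigl(\tfrac32v^2+3\kappa v\bigr)=0.
\end{equation}
Then either $v$ omits the value $-\kappa$, or $v\equiv-\kappa$.
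\end{theorem}

The idea is the following. Let $q$ be the flow of $u$ and $\lambda=\pm\sqrt{3/2}$. Along each trajectory, $e^{\lambda q}q_x$ is a concave function of the new time $\int_0^te^{2\lambda q}\dd\tau$. For at least one of the two signs, this new time runs to infinity. A positive concave function on $[0,\infty)$ is nondecreasing, and here this means $u_x+\lambda u\ge0$. A periodic function that satisfies this inequality and has a zero vanishes everywhere.

\medskip
The blowup criterion of \cite{Bra16} comes out of the same argument, with the case of equality included.

\begin{proposition}
\label{prop:blow}
Let $s>3/2$ and $v_0\in H^s(\S)$, $v_0\not\equiv-\kappa$. If
\[
v_0'(a)\le-\sqrt{3/2}\;|v_0(a)+\kappa|
\]
at some point $a$, then the strong solution of \eqref{DPk} with datum $v_0$ is not global.
\end{proposition}

\section{Comparison with earlier proofs and results}
\label{sec:comparison}

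Escher, Liu and Yin \cite[Theorem 3.8]{ELY07} ruled out nontrivial global solutions that have a zero at every time. The passage to a single zero is due to Brandolese \cite{Bra16}, whose proof is the simplest earlier one that we know. He first reduces to a nontrivial datum with a zero. Treating two signs separately, he finds a point where $u_0'<-\sqrt{3/2}\,|u_0|$. He then approximates the datum by $H^3$ functions, in order to differentiate the equation. Along the trajectory of that point, the functions $f=-u_x+\sqrt{3/2}\,u$ and $g=-u_x-\sqrt{3/2}\,u$ satisfy the coupled system
\begin{equation}
\label{system}
f'\ge fg,\qquad g'\ge fg.
\end{equation}
Both stay positive, and $\sqrt{fg}$ obeys a Riccati inequality, which forces blowup. The monotonicity of $x\mapsto e^{\lambda x}u(t,x)$ for global solutions is deduced last, from the theorem and the blowup criterion together. Related pointwise criteria and rigidity results for rod equations and the $b$-family are in \cite{Bra14,BC14,Cor14}.

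We prove the monotonicity first, and directly. From \cite{Bra16} we keep the combinations $u_x\pm\sqrt{3/2}\,u$ and the kernel inequality behind \eqref{pressure} below. Indeed, for smooth solutions the inequality in \eqref{key} is one half of \eqref{system}, multiplied by an integrating factor. Our contribution is to observe that this half can be integrated twice, and that it suffices by itself once the sign of $\lambda$ is chosen from the long-time behaviour of one trajectory. This removes the search for a point of steep slope, the coupled system, the propagation of signs and the Riccati argument. Regularization and uniqueness of solutions are not needed either.

The other tools also have precedents. Exponentially weighted quantities that are monotone along the flow go back to McKean's work on the Camassa--Holm equation \cite{McK98}; see also \cite{Bra14}. Preston \cite{Pre21} studies breakdown for the $\mu$CH and $\mu$DP equations through second-order equations in time for powers of the Jacobian $q_x$. Differentiating the integrated equation with respect to the Lagrangian label, as we do to obtain \eqref{jacobi}, is a standard way to avoid $u_{xx}$; see \cite[Section 2.2]{LYY26} and \cite[Section 2.1]{Lai26}.

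On the real line, Luo, Ye and Yin \cite{LYY26} and Lai \cite{Lai26} recently proved blowup as soon as $u_0'(a)<-|u_0(a)|$ at some point. For $s>5/2$, the paper \cite{LYY26} also characterizes blowup by the sign pattern of $u_0-u_0''$. The better constant $1$ requires more work, namely a Riccati inequality for a spatial supremum and a lower bound for the nonlocal term. We neither use nor recover these results.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:liou}]
Let $\lambda=\pm\sqrt{3/2}$, with the sign to be fixed below. By \eqref{kernel}, $p'/p=\tanh(x-1/2)$ on $(0,1)$, so $|p'|\le p/2$ and $|P_x|\le P/2$. Together with the definition of $P$, this gives
\begin{equation}
\label{pressure}
P_{xx}=P-\lambda^2u^2,\qquad P+\lambda P_x\ge0.
\end{equation}

Define the flow by $q_t=u(t,q)$ and $q(0,x)=x$, for $x\in\R$. Since $u$ is $C^1$ and periodic, $q(t,\cdot)$ is a $C^1$ diffeomorphism of $\R$ for every $t\ge0$, with $q_x>0$ and $q_{xt}=u_x(t,q)\,q_x$. Equation \eqref{DP} says that
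\[
u(t,q(t,x))=u(0,x)-\int_0^tP_x(\tau,q(\tau,x))\dd\tau.
\]
As $P_{xx}$ is continuous, we may differentiate this either in $t$, or in $x$ and then in $t$. We get
\begin{equation}
\label{jacobi}
q_{tt}=-P_x(t,q),\qquad q_{xtt}=-P_{xx}(t,q)\,q_x.
\end{equation}

Put
\[
\rho=e^{\lambda q}q_x>0,\qquad
G=e^{-2\lambda q}\rho_t=e^{-\lambda q}\bigl(q_{xt}+\lambda q_tq_x\bigr).
\]
Thus $G=e^{-\lambda q}q_x\,(u_x+\lambda u)(t,q)$. By \eqref{jacobi} and \eqref{pressure},
\begin{equation}
\label{key}
\begin{split}
G_t&=e^{-\lambda q}\bigl(q_{xtt}+\lambda q_{tt}q_x-\lambda^2q_t^2q_x\bigr)\\
&=-e^{-\lambda q}q_x\,(P+\lambda P_x)(t,q)\le0.
\end{split}
\end{equation}

Because $e^y+e^{-y}\ge2$, we can fix the sign of $\lambda$ so that
\begin{equation}
\label{clock}
\int_0^\infty e^{2\lambda q(t,x)}\dd t=\infty
\end{equation}
for $x=0$. As $q$ increases with $x$, \eqref{clock} then holds whenever $\lambda x\ge0$. For such $x$ we have $G(t,x)\ge0$ at all times. Indeed, if $G(t_1,x)=-c<0$, then \eqref{key} gives $\rho_t\le-c\,e^{2\lambda q}$ for $t\ge t_1$, and \eqref{clock} makes $\rho$ eventually negative. Hence, at each time, $u_x+\lambda u\ge0$ on a half-line, and by periodicity on $\R$. In other words,
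\begin{equation}
\label{mono}
x\mapsto e^{\lambda x}u(t,x)\quad\text{is nondecreasing on $\R$, for every $t\ge0$.}
\end{equation}

If $u(t,\cdot)$ has a zero $z$, the monotone function \eqref{mono} vanishes on $z+\Z$, and so everywhere. In particular $u(t_0,\cdot)\equiv0$. The mean of $u$ is conserved, since $u_t=-(\frac12u^2+P)_x$. Therefore every $u(t,\cdot)$ has mean zero, hence has a zero, hence vanishes identically.
\end{proof}

\medskip
To obtain Theorem~\ref{th:k}, set $u(t,x)=v(t,x-\kappa t)+\kappa$. With $v$ and its derivatives evaluated at $(t,x-\kappa t)$, we have
\[
u_t+uu_x=v_t+vv_x,\qquad \tfrac32u^2=\tfrac32v^2+3\kappa v+\tfrac32\kappa^2.
\]
The operator $\partial_xp\,*$ annihilates constants, so $u$ solves \eqref{DP} and Theorem~\ref{th:liou} applies.

\medskip
This substitution also reduces Proposition~\ref{prop:blow} to the case $\kappa=0$, $v=u$. Suppose that $u$ is global. The proof above, up to \eqref{mono}, did not use the zero of $u$, so it provides $\lambda$ and $G$. Shift $a$ by an integer so that $\lambda a\ge0$. Then $G(\cdot,a)$ is nonnegative and nonincreasing, while $G(0,a)=u_0'(a)+\lambda u_0(a)\le0$. So $G(\cdot,a)\equiv0$, and \eqref{key} gives $(P+\lambda P_x)(0,a)=0$. Since $|P_x|\le P/2$ and $|\lambda|<2$, it follows that $P(0,a)=0$. As $p>0$, this forces $u_0\equiv0$, contrary to the hypothesis.

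\medskip
The pointwise bounds of \cite{Bra16} for global solutions are contained in \eqref{mono} as well. Comparing the values at $x$ and $x+1$ gives $(e^\lambda-1)u\ge0$, so a nontrivial global solution has the sign of $\lambda$. Comparing the values at $\alpha\le x\le\alpha+1$ gives
\[
e^{\lambda(\alpha-x)}u(t,\alpha)\le u(t,x)\le e^{\lambda(\alpha+1-x)}u(t,\alpha).
\]

\medskip
Finally, the length of the period matters in the proof of Theorem~\ref{th:liou} only for the inequality in \eqref{pressure}. For period $L$ one has $|p'|\le\tanh(L/2)\,p$, so the proof works whenever $\tanh(L/2)\le\sqrt{2/3}$. This is also the range in which the kernel inequality of \cite{Bra16} holds.

\end{document}
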